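# Infinite sequential subgame perfect equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Roux's transfer theorem derives Nash equilibria of multi-agent infinite sequential games from two-agent determinacy, provided that the outcomes are well-orderable and that no preference has an infinite ascending chain. This article removes well-orderability and then passes from Nash equilibrium to subgame perfect equilibrium (SPE). When the preferences are strict weak orders, it shows that every quasi-Borel game without SPE contains a *centipede* without SPE, that is, a single play with one exit at some of its nodes. The agents and the outcomes may be arbitrarily many. For finitely many agents, an explicit forbidden pattern then characterises the preferences under which all quasi-Borel games have an SPE. Such a characterisation was known only in the Hausdorff difference hierarchy, and only for linear preferences or two agents. The reduction to centipedes fails for partial orders, but for arbitrary finite preferences it is replaced by a reduction to finite-state games.

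## 1. Introduction

A game of infinite duration has no last move from which to start a backward induction. When two agents compete for victory, determinacy theorems make up for this. Le Roux [8] showed that they also do so for many agents and many outcomes, by transferring determinacy to the existence of Nash equilibria.

These equilibria rest on threats that the agents may have no interest in carrying out. Subgame perfection excludes such threats, but it may be unattainable even when two agents merely take turns deciding whether to stop [14]. One might expect further obstacles to appear as the tree branches and the outcome function climbs the Borel hierarchy. This article proves that none does, as long as each agent ranks the outcomes, with ties allowed.

Sections 1.1 to 1.4 give the notations, the results, the earlier work and some preliminaries. Section 2 proves the transfer theorem, Section 3 applies it, and Section 4 deals with preferences that are not rankings.

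### 1.1. Notations

- $C^*$ and $C^\omega$ are the finite sequences (*nodes*) and the infinite sequences (*plays*) over $C$. The set $C^\omega$ carries the product of the discrete topology.
- $p_{<n}$ is the prefix of length $n$ of $p$, and $\gamma C^\omega$ is the set of plays through $\gamma$.
- $x\preceq y$ means $\neg(y\prec x)$, and $x\sim y$ means $x\preceq y$ and $y\preceq x$.
- A *strict weak order* is a strict partial order $\prec$ such that $\preceq$ is transitive. Real payoffs induce such orders.
- "For large $n$" means for all but finitely many $n$.

The transfer theorem is proved in ZF+DC. Statements about quasi-Borel games are in ZFC.

### 1.2. The main result

The games are those of [8].

**Definition 1.1** (Game and equilibria). A *game* $g=\langle A,C,d,O,v,(\prec_a)_{a\in A}\rangle$ has non-empty sets $A$, $C$, $O$ of agents, choices and outcomes. The map $d:C^*\to A$ gives the owner of each node, and $v:C^\omega\to O$ gives the outcome of each play. Each $\prec_a$ is an irreflexive relation on $O$, where $o\prec_a o'$ means that $a$ prefers $o'$.

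Following a *profile* $s:C^*\to C$ from a node $\gamma$ yields a play $p^\gamma(s)$. Agent $a$ *can obtain* $q\in\gamma C^\omega$ from $\gamma$ if $q_n=s(q_{<n})$ whenever $n\ge|\gamma|$ and $d(q_{<n})\ne a$. The profile is *stable at $\gamma$* if $v(q)\preceq_a v(p^\gamma(s))$ for all such $a$ and $q$. It is a *Nash equilibrium* if it is stable at the root, and an *SPE* if it is stable at every node.

The game is *quasi-Borel* if $v^{-1}(o)$ and $v^{-1}\{o'\mid o\prec_a o'\}$ are quasi-Borel for all $o$ and $a$.

The simplest infinite games have only one play that never ends.

**Definition 1.2** (Centipede). A *centipede* is given by an infinite set $N\subseteq\mathbb N$, *stops* $(a_n,o_n)\in A\times O$ for $n\in N$, and a *limit* $x\in O$. At each stage $n\in N$, agent $a_n$ either stops the game with outcome $o_n$ or goes on. The outcome is $x$ if nobody stops.

A game *contains* this centipede if it has a play $p$ with $v(p)=x$ and, for each $n\in N$, a play $q^n$ such that
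$$q^n_{<n}=p_{<n},\qquad q^n_n\ne p_n,\qquad d(p_{<n})=a_n,\qquad v(q^n)=o_n.$$

Centipedes are quasi-Borel games over two choices. The transfer theorem below refers to the *threat games* and the *Prover game* of $g$, which are two-agent win-lose games defined in Section 2.

**Theorem 1.3.** *Let $g$ be a game in which no preference has an infinite ascending chain.*

1. *If the threat games of $g$ are determined, then $g$ has a Nash equilibrium.*
2. *Assume that the preferences are strict weak orders and that the Prover game of $g$ is determined. If every centipede contained in $g$ has an SPE, then $g$ has an SPE.*

*Both determinacy assumptions hold if $g$ is quasi-Borel.*

Part 1 is a modest refinement of the main theorem of [8]: the outcomes need not be well-orderable, and fewer games need to be determined. Part 2 is the main contribution. It leads to a characterisation by the following pattern.

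**Definition 1.4** (Killer). A *killer* of length $r\ge1$ consists of agents $a,b_1,\dots,b_r$ and outcomes $y,z_0,\dots,z_r$ such that
$$z_r\prec_a y\prec_a z_0\qquad\text{and}\qquad z_{i-1}\prec_{b_i}z_i\prec_{b_i}y\quad(1\le i\le r).$$
Its *top* is $z_0$.

**Theorem 1.5.** *Let $(\prec_a)_{a\in A}$ be strict weak orders on $O$, and consider the following.*

1. *Every quasi-Borel game with these preferences has an SPE.*
2. *Every centipede with these preferences has an SPE.*
3. *There is no infinite ascending chain and no killer.*

*Then 1 and 2 are equivalent, and they imply 3. All three are equivalent if $A$ is finite, or $O$ is finite, or the preferences are linear.*

Section 4 shows that 2 does not imply 1 for partial orders. It also shows that 1 is decidable for arbitrary preferences when $A$ and $O$ are finite.

### 1.3. Previous works

The Nash equilibrium theorem of [8] builds on an argument of Mertens and Neyman, and Le Roux and Pauly [10] extended it to some preferences with ascending chains.

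The closest work on SPE is Le Roux [9]. The "SPE killer" of that article, drawn from an example of Solan and Vieille [14], is the killer of length 1. It is proved there that excluding it, together with infinite ascending chains, characterises the existence of SPE for outcome functions in the Hausdorff difference hierarchy ($\Delta^0_2$ in Baire space). The preferences there are linear orders, or strict weak orders of two agents, and the criterion is shown to fail for three agents with ties. Theorem 1.5 extends both characterisations to all quasi-Borel games and settles the case of finitely many agents with ties.

For Borel outcome functions, SPE were known to exist for win-lose objectives [16] and for two antagonistic agents with finitely many outcomes [10]. Neither setting admits a killer. Other existence theorems constrain the payoffs topologically: lower semicontinuity [2], upper semicontinuity [13], and common preferences at the limit [3]. Corollary 3.4 relates them to killers.

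Two tools are borrowed. The Prover game is a version of the game of Meunier [12] and of Bruyère, Grandmont, Meunier and Raskin [1], and is akin to the auxiliary game of Flesch and Predtetchinski [4]. Those works use it to characterise or compute the equilibria of a given game. The lexicographic selection of histories in Section 2 is inspired by the determinisation of automata on infinite words [5, 6, 7].

### 1.4. Preliminaries

The *quasi-Borel* sets form the least class that contains the open sets and is closed under complement, countable union and *open-separated union*. The latter is a union of any number of sets that lie in pairwise disjoint open sets. By induction, continuous preimages of quasi-Borel sets are quasi-Borel.

**Theorem 1.6** (Martin [11]). *If two agents alternately pick elements of a non-empty set $X$, and the winning set of the first is a quasi-Borel subset of $X^\omega$, then one of them has a winning strategy.*

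A profile of a centipede amounts to the set $Q\subseteq N$ of the stages where the owner stops. For $n\in\mathbb N$, let $\pi_n:=o_m$ for the least $m\ge n$ in $Q$, and let $\pi_n:=x$ if there is no such $m$.

**Lemma 1.7.** *For strict weak orders, $Q$ is an SPE iff the following hold for all $n\in N$.*

- (E1) *If $n\in Q$ then $\pi_{n+1}\preceq_{a_n}o_n$, and otherwise $o_n\preceq_{a_n}\pi_{n+1}$.*
- (E2) *If $n\in Q$ and $a_m=a_n$ for all $m\ge n$ in $Q$, then $x\preceq_{a_n}o_n$.*

*Moreover, an SPE exists as soon as some $Q$ satisfies both conditions for large $n$.*

*Proof.* Necessity is clear. Conversely, let $a$ deviate from stage $n$ on. As long as no other agent stops, (E1) gives $\pi_{m+1}\preceq_a\pi_m$. If the game ends at stage $m$, then $o_m\preceq_a\pi_m\preceq_a\pi_n$. If it never ends, then $a$ owns all the stages of $Q$ from $n$ on, so $x\preceq_a\pi_n$ by (E2).

If both conditions hold from $n_0$ on, redefine $Q$ below $n_0$ by backward induction, so that (E1) holds everywhere. For $n<n_0$ as in (E2), we then have $x\preceq_{a_n}\pi_{n_0}\preceq_{a_n}\pi_n=o_n$. ∎

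## 2. Equilibria in infinite sequential games

This section proves Theorem 1.3. Let us start with Nash equilibria, for which it suffices to punish the first agent who leaves an agreed play.

**Definition 2.1** (Threat games). Let $\gamma\in C^*$, $c\in C$, $o\in O$ and $a:=d(\gamma)$. In the *threat game* $(\gamma,c,o)$, agent $a$ plays from $\gamma$ against the coalition of the other agents. Agent $a$ wins iff the play $q$ avoids $\gamma c$ and $o\prec_a v(q)$.

Conditions (3) and (4) of the main theorem of [8] make these games determined. The proof below is the deepening argument of [8], with ranks in place of well-ordered extensions.

*Proof of Theorem 1.3.1.* Define the ordinal rank $\rho_a(o):=\sup\{\rho_a(o')+1\mid o\prec_a o'\}$. For a strategy $s$ of $a$, let $r_a(\gamma,s)$ be the supremum of $\rho_a(v(q))+1$ over the plays $q\in\gamma C^\omega$ that follow $s$ from $\gamma$ on. Let $R_a(\gamma):=\min_s r_a(\gamma,s)$.

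Build a play $p$ as follows. At $p_{<n}$, the owner $a$ keeps its current strategy if it has one that attains $R_a(p_{<n})$, and otherwise adopts one that does. It then moves accordingly.

While $a$ keeps $s$, the ordinal $r_a(p_{<n},s)$ does not increase, and each change of strategy lowers it. So $R_a(p_{<n})$ is non-increasing along the turns of $a$, and $a$ changes finitely often. From the last change on, $p$ follows the current strategy, whence
$$\rho_a(v(p))<R_a(p_{<n}).$$
By monotonicity this holds at every turn of $a$.

A winning strategy for $a$ in the threat game $(p_{<n},p_n,v(p))$ would give $R_a(p_{<n})\le\rho_a(v(p))$. So the coalition has a winning strategy there. Let all agents follow $p$, and let them use that strategy against the owner of $p_{<n}$ if the play leaves $p$ at $p_{<n}$. This is a Nash equilibrium. ∎

For subgame perfection, a Prover exhibits a profile move by move while a Challenger tests it.

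**Definition 2.2** (Prover game). In round $n$, at the node $p_{<n}$ with owner $a_n:=d(p_{<n})$, Prover announces a *label* $\ell_n\in O$ and a *proposal* $c_n\in C$. Challenger then picks $p_n\in C$. If $p_n=c_n$, he *accepts*, and $\ell_{n+1}$ is set to $\ell_n$. Otherwise he *rejects*, and $n$ is a *deviation* by $a_n$. Prover wins the resulting *run* iff the following hold for all $n$.

- (W1) If there is no deviation from $n$ on, then $\ell_n=v(p)$.
- (W2) If $n$ is a deviation and all later deviations are by $a_n$, then $v(p)\preceq_{a_n}\ell_n$.

A *position* $t$ of length $n$ consists of the first $n$ rounds and the label $\ell_n$. Its set of deviations is written $I(t)$.

**Lemma 2.3.** *The game $g$ has an SPE iff Prover has a winning strategy. If $g$ is quasi-Borel, then its Prover game and its threat games are determined.*

*Proof.* Given an SPE $s$, Prover wins by announcing $v(p^\gamma(s))$ and $s(\gamma)$ at each node $\gamma$.

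Conversely, fix a winning strategy for Prover. It reaches each node $\gamma$ by exactly one position, and we let $s(\gamma)$ be its proposal there. Let $a$ obtain $q\neq p:=p^\gamma(s)$ from $\gamma$, and let $n$ be least with $q_n\ne p_n$. The runs along $p$ and $q$ share the label $\ell_n$. Then (W1) for the first run and (W2) for the second give $v(q)\preceq_a\ell_n=v(p)$.

Now let $g$ be quasi-Borel. The Prover game is an alternating game over $O\times C$ in which superfluous components are ignored, and the play depends continuously on the run. Fix $n$ and the moves of rounds $0,\dots,n$, which determine $a_n$ and $\ell_n$. In this cylinder, the runs that violate (W1) at $n$ form the intersection of a closed set with the quasi-Borel set $\{v(p)\ne\ell_n\}$. The same holds for (W2), with $\{\ell_n\prec_{a_n}v(p)\}$. Challenger's winning set is thus a countable union of open-separated unions of quasi-Borel sets, and Theorem 1.6 applies.

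It also applies to a threat game, once both sides name a choice at each node and only the owner's choice counts. ∎

To defeat a strategy of Challenger, we will play many runs against it at once, one for each label. When two of them compete for a label, the following order decides which survives.

**Definition 2.4** (Seniority). Fix a sequence of agents $(a_n)_{n\in\mathbb N}$. An element $m$ of $I\subseteq\mathbb N$ is a *switch* if it is the least element of $I$, or if the preceding element $m'$ satisfies $a_{m'}\ne a_m$. Let $S(I)$ be the set of switches.

Write $X<Y$ if the least element of $X\triangle Y$ belongs to $Y$. Say that $J$ is *more senior* than $I$, written $I\lhd J$, if $S(I)<S(J)$, or if $S(I)=S(J)$ and $I<J$. Positions along a common play are compared through their sets of deviations.

Seniority is a linear order, and $I\lhd I\cup\{n\}$ whenever $I\subseteq[0,n)$. Note also that Prover wins every run with infinitely many switches, since (W1) and (W2) are then vacuous.

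**Lemma 2.5.** *Let $K_n\subseteq[0,n)$ and $Q\subseteq\mathbb N$. Assume for large $n$ that $K_n\unlhd K_{n+1}$, and that $K_n\cup\{n\}\unlhd K_{n+1}$ if $n\in Q$. Then one of the following holds, where convergence is pointwise.*

- (a) *$S(K_n)$ converges to an infinite set.*
- (b) *$K_n$ is eventually constant and $Q$ is finite.*
- (c) *$K_n$ converges to an infinite set, $S(K_n)$ is eventually constant with greatest element $k$, and $a_n=a_k$ for large $n\in Q$.*

*Proof.* A sequence of sets that is eventually non-decreasing for $<$ converges, and its late terms do not exceed its limit. So it is eventually constant if the limit is finite.

This applies to $S(K_n)$. If (a) fails, $S(K_n)$ is eventually equal to some $S$, and the same reasoning then applies to $K_n$. If the limit of $K_n$ is finite we get (b), because $K_n\lhd K_{n+1}$ for large $n\in Q$. Otherwise let $k:=\max S$. A large $n\in Q$ with $a_n\ne a_k$ would give
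$$S<S\cup\{n\}=S(K_n\cup\{n\})\le S(K_{n+1})=S.$$
So (c) holds. ∎

The main proof builds a single play along which Challenger's rejections form a centipede. An SPE of this centipede then points to a run that he loses.

*Proof of Theorem 1.3.2.* Let $\tau$ be a strategy for Challenger. By determinacy and Lemma 2.3, it suffices to find a run that is consistent with $\tau$ and won by Prover.

**Construction.** Let us build a play $p$, writing $a_n:=d(p_{<n})$ and $O_n:=v(p_{<n}C^\omega)$. For each $o\in O_n$ we also build a position $t_n(o)$, consistent with $\tau$, with node $p_{<n}$ and label $o$. Let $I_n(o):=I(t_n(o))$. The position $t_0(o)$ is just the label $o$.

At step $n$, call $o\in O_n$ *contested* if $\tau$ rejects, at $t_n(o)$, some proposal $c$ such that $o\in v(p_{<n}cC^\omega)$. Let $N$ be the set of steps at which some outcome is contested.

If $n\notin N$, pick any $p_n$. If $n\in N$, some contested outcomes are $\prec_{a_n}$-maximal, since there is no infinite ascending chain. Among these pick $o_n$ with $I_n(o_n)$ most senior, which is possible because $[0,n)$ has finitely many subsets. Pick a proposal $c$ witnessing that $o_n$ is contested, and let $p_n\ne c$ be the answer of $\tau$. Also pick $q^n\in p_{<n}cC^\omega$ with $v(q^n)=o_n$.

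For $o\in O_{n+1}$ there are up to two candidates for $t_{n+1}(o)$.

- If $o$ is not contested, extend $t_n(o)$ by the proposal $p_n$. It is accepted, because $o\in v(p_{<n}p_nC^\omega)$.
- If $n\in N$ and $o\preceq_{a_n}o_n$, extend $t_n(o_n)$ by the proposal $c$, the answer $p_n$ and the new label $o$.

At least one candidate exists, by maximality of $o_n$. If both exist, keep the more senior. The following facts hold, with $o\in O_{n+1}$ in the first two and $o\in O_n$ in the third.

- (F1) If $n\in N$ and $o\preceq_{a_n}o_n$, then $I_n(o_n)\cup\{n\}\unlhd I_{n+1}(o)$.
- (F2) If $n\notin N$ or $o_n\preceq_{a_n}o$, then $I_n(o)\unlhd I_{n+1}(o)$.
- (F3) If $m\in I_n(o)$, then $t_n(o)$ extends $t_m(o_m)$. If moreover all its later deviations are by $a_m$, then $o\preceq_{a_m}o_m$.

Fact (F1) is immediate, and so is (F2) when $o$ is not contested. If $o$ is contested in (F2), it is maximal among the contested outcomes and $o\sim_{a_n}o_n$. So $I_n(o)\unlhd I_n(o_n)$ by the choice of $o_n$, and (F1) concludes. Fact (F3) follows by induction on $n$: a deviation at $m$ only ever extends $t_m(o_m)$, with a label that is no better for $a_m$.

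**The centipede.** Let $x:=v(p)$. If $N$ is infinite, then $g$ contains the centipede with stops $(a_n,o_n)_{n\in N}$ and limit $x$, and we let $Q$ be an SPE of it. If $N$ is finite, let $Q:=\emptyset$.

Define $\pi_n$ as in Section 1.4. Then $\pi_n\in O_n$, so we may set $K_n:=I_n(\pi_n)$. By (E1), fact (F1) applies to $\pi_{n+1}$ for $n\in Q$, and fact (F2) applies to $\pi_{n+1}=\pi_n$ for large $n\notin Q$. So the assumptions of Lemma 2.5 hold, and there are three cases.

*Case (a).* Any two elements $m<m'$ of the limit of $S(K_n)$ are switches of a common $K_n$. By (F3), $t_{m'}(o_{m'})$ extends $t_m(o_m)$ and has $m$ as a switch. These positions build a run with infinitely many switches, which Prover wins.

*Case (b).* For large $n$ we have $\pi_n=x$ and $n\notin K_{n+1}$, so $t_{n+1}(x)$ extends $t_n(x)$. These positions build a run with finitely many deviations and final label $x$. It satisfies (W1), and it satisfies (W2) by (F3).

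*Case (c).* Let $K$ be the limit of $K_n$. As in case (a), the positions $t_m(o_m)$ for $m\in K$ build a run. Its set of deviations is $K$ and its last switch is $k$. So (W1) is vacuous, and (W2) concerns only the $m\ge k$ in $K$. For such an $m$ and for large $n$, fact (F3) gives $\pi_n\preceq_{a_k}o_m$. Since $a_k$ owns all large stages of $Q$, condition (E2) gives $x\preceq_{a_k}\pi_n$ for large $n$. Hence $x\preceq_{a_k}o_m=\ell_m$, and Prover wins.

In each case the run is consistent with $\tau$ and its play is $p$. ∎

The last assertion of Theorem 1.3 is part of Lemma 2.3. Under the axiom of determinacy, both determinacy assumptions likewise hold for every game with countable $C$ and $O$.

## 3. Applications of the transfer theorem

It remains to understand why a centipede may lack an SPE. The next lemma lists the possible reasons.

**Lemma 3.1.** *If a centipede with strict weak orders has no SPE, then one of the following holds.*

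- (i) *Some killer has top $x$, and its other outcomes are among the $o_n$.*
- (ii) *There are $n_0<n_1<\cdots$ such that $o_{n_k}\prec_{a_{n_k}}o_{n_j}$ whenever $k<j$.*
- (iii) *There are an agent $a$ and outcomes $y_0\succ_a y_1\succ_a\cdots$ such that, for all $h$ and $J$, some agent $b$, index $j\ge J$ and outcomes $u,u'$ satisfy*
$$u\prec_b u'\prec_b y_j\qquad\text{and}\qquad u'\prec_a y_h\preceq_a u.$$

*Proof.* Assume without loss of generality that $N=\mathbb N$. The *parent* of $n$ is the greatest $m<n$ with $o_n\prec_{a_m}o_m$, or $-1$ if there is none. Every $m$ strictly between $n$ and its parent satisfies $o_m\preceq_{a_m}o_n$. Say that such an $m$ *ties with* $n$ if $o_m\sim_{a_m}o_n$.

Call an infinite set $Q\subseteq\mathbb N$ *linked* if each of its elements is the parent of the next one or ties with it. A linked set satisfies (E1) for large $n$, so by Lemma 1.7 it violates (E2) infinitely often. With (E1), this yields:

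(∗) If $Q$ is linked, some agent $a$ satisfies $a_n=a$ and $o_n\prec_a x$ for large $n\in Q$.

A *cascade* to $n$ is a sequence of stages $m_1>\dots>m_r=n$ such that $x\prec_{a_{m_1}}o_{m_1}$ and each further term is the parent of the previous one. In the list $x,o_{m_1},\dots,o_{m_r}$, each $o_{m_i}$ is preferred by $a_{m_i}$ to its predecessor.

We have $x\prec_{a_n}o_n$ for infinitely many $n$, since otherwise Lemma 1.7 would apply to $Q=\emptyset$. So the ends of the cascades, together with $-1$, form an infinite tree for the parent relation. By König's lemma there are two cases.

*First case: the tree has infinitely many siblings $n_0<n_1<\cdots$.* Pick a cascade $B_k$ to each $n_k$, and pass to a subsequence such that $B_k\subseteq[n_k,n_{k+1})$. For $k<j$, every term of $B_k$ lies strictly between $n_j$ and its parent. By Ramsey's theorem we may assume that either no pair $k<j$, or every pair $k<j$, has a term of $B_k$ that ties with $n_j$. The former gives (ii).

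In the latter, let $m_k$ be the greatest term of $B_k$ that ties with $n_{k+1}$. The set $\bigcup_k(B_k\cap[n_k,m_k])$ is linked. By (∗), for large $k$ the agent $a:=a_{m_k}$ and the outcome $y:=o_{n_{k+1}}$ satisfy $y\prec_a x$. Let $z_0:=x$, and let $(b_1,z_1),\dots,(b_r,z_r)$ be the stops of $B_k$ that precede $m_k$ in the cascade. None of them ties with $n_{k+1}$, so $z_{i-1}\prec_{b_i}z_i\prec_{b_i}y$. Moreover $z_r\prec_a o_{m_k}\sim_a y\prec_a z_0$, which forces $r\ge1$. This gives (i).

*Second case: the tree has an infinite branch $n_0<n_1<\cdots$.* By (∗), after dropping finitely many terms, one agent $a$ owns all the $n_k$, and the outcomes $y_k:=o_{n_k}$ satisfy $x\succ_a y_0\succ_a y_1\succ_a\cdots$.

Fix $h$. For $k>h$, pick a cascade $B_k$ to $n_k$. It leads from $x\succ_a y_h$ to $y_k\prec_a y_h$. So it has a term $m_k$ whose outcome $u'$ and preceding outcome $u$ satisfy $u'\prec_a y_h\preceq_a u$. The agent $b:=a_{m_k}$ has $u\prec_b u'$, so $b\ne a$. Hence $n_{j-1}<m_k<n_j$ for some $j=j(k)>k$, and $u'\preceq_b y_j$.

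Suppose that $m_k$ ties with $n_{j(k)}$ for infinitely many $k$. Choose such indices $k_0<k_1<\cdots$ with $k_{i+1}\ge j(k_i)$. Then
$$\bigcup_i\Big((B_{k_i}\cap[n_{k_i},m_{k_i}])\ \cup\ \{n_l\mid j(k_i)\le l\le k_{i+1}\}\Big)$$
is linked. It has infinitely many stages of $a$ and infinitely many of other agents, contradicting (∗). So $u'\prec_b y_{j(k)}$ for large $k$, which gives (iii). ∎

The linear case uses a structural result from [9] (Lemma 15 of the arXiv version).

**Lemma 3.2** (Le Roux). *If linear orders on $O$ have no killer of length 1, then $O$ splits into linearly ordered blocks with two properties. All agents compare outcomes of distinct blocks as the blocks are ordered. Within a block, any two agents have equal or inverse preferences.*

*Proof of Theorem 1.5.* Clearly $1\Rightarrow2$.

$2\Rightarrow3$. An ascending chain $o_0\prec_a o_1\prec_a\cdots$ gives a centipede with stops $(a,o_n)$ and limit $o_0$, which has no SPE.

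Given a killer, take the limit $z_0$ and repeat forever the segment of stops
$$(a,y),\ (b_r,z_r),\ \dots,\ (b_1,z_1).$$
Suppose that $Q$ satisfies (E1). If some $b_i$ stops in a segment, so does the owner of the previous stage, and so on back to the stop $(a,y)$. So the outcome from the start of a segment is $y$, unless nobody stops from there on. The latter is impossible because $z_0\prec_{b_1}z_1$. Every segment is thus followed by the outcome $y$, so $b_1,\dots,b_r$ all go on. Therefore $Q$ consists of the stops $(a,y)$, and (E2) fails.

$2\Rightarrow1$. There is no infinite ascending chain by 3, so Theorem 1.3 applies.

$3\Rightarrow2$. It suffices to exclude (ii) and (iii) of Lemma 3.1. Both require infinitely many outcomes, which settles the case of finite $O$.

*Finitely many agents.* In (ii), one agent owns infinitely many $n_k$ and thus has an infinite ascending chain.

Assume (iii). By the pigeonhole principle, a single agent $b$ works for infinitely many $h$, each with all $J$. Call $e$ a *peak* if $y_j\preceq_b y_e$ for all $j\ge e$. There are infinitely many peaks, since $\prec_b$ has no infinite ascending chain. Choose
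$$h_0<e_0<e_0'<h_1<e_1<e_1'<\cdots$$
where $b$ works for each $h_i$, and the $e_i$ and $e_i'$ are peaks. Choose $j_i>h_{i+1}$ and $u_i,u_i'$ with
$$u_i\prec_b u_i'\prec_b y_{j_i},\qquad u_i'\prec_a y_{h_i}\preceq_a u_i.$$
For a peak $e\le j_i$ we have $u_i\prec_b u_i'\prec_b y_e$, so $u_i'\prec_a y_e\prec_a u_i$ would be a killer. Applying this to $u_i,u_i'$ with $e_i$ gives $y_{e_i}\preceq_a u_i'$. Applying it to $u_{i+1},u_{i+1}'$ with $e_i'$ gives $u_{i+1}\preceq_a y_{e_i'}$. Hence
$$y_{j_i}\prec_a y_{h_{i+1}}\preceq_a u_{i+1}\preceq_a y_{e_i'}\prec_a y_{e_i}\preceq_a u_i'.$$
Since $y_{j_i}\prec_a u_{i+1}\prec_a u_i'$, the relations $u_{i+1}\prec_b u_i'\prec_b y_{j_i}$ would complete a killer. So $u_i'\preceq_b u_{i+1}\prec_b u_{i+1}'$ for all $i$, which is an infinite ascending chain.

*Linear preferences.* Take the blocks of Lemma 3.2. A block on which two agents disagree is finite, since otherwise one of them would have an infinite ascending chain.

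In (ii), the blocks of the $o_{n_k}$ are non-decreasing, hence eventually constant. This last block is infinite, so all agents agree on it, and we get an infinite ascending chain.

In (iii) with $h=0$, for infinitely many $j$ there are $u$ and $b$ with $y_j\prec_a y_0\preceq_a u$ and $u\prec_b y_j$. Then $y_j$, $y_0$ and $u$ share a block on which $a$ and $b$ disagree. So the block of $y_0$ is both finite and infinite. ∎

**Remark 3.3.** For two agents, and for linear preferences, killers of length 1 suffice in Theorem 1.5, so the criterion is that of [9]. Indeed, given a killer, let $i$ be least with $z_i\prec_a y$. Then none of $b_1,\dots,b_i$ is $a$. If there is only one other agent $b$, then $z_0\prec_b z_i\prec_b y$, a killer of length 1 with the same top. If the preferences are linear, then $y\prec_a z_{i-1}$, so $z_{i-1},z_i,y$ form a killer.

The implication $3\Rightarrow2$ needs some restriction, as an example in the style of [2, Section 4.3] shows. Let each agent $n\in\mathbb N$ own the single stop $o_n$, and value $o_n$ at 1, the later stops at 2, and every other outcome at 0. There is no killer. Yet (E1) forbids two agents from stopping, and it also forbids $Q$ from being finite.

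Since Theorem 1.3 finds its centipede inside the game, killers only matter where they accumulate along a play.

**Corollary 3.4.** *Let $g$ be a quasi-Borel game with strict weak orders and finitely many outcomes, and let $O_p:=\bigcap_n v(p_{<n}C^\omega)$. Assume that for no play $p$ is there a killer with top $v(p)$ and all outcomes in $O_p$. Then $g$ has an SPE.*

*Proof.* Otherwise $g$ contains a centipede without SPE along some play $p$. By Lemma 1.7 we may drop finitely many of its stops, so that all remaining outcomes lie in $O_p$. Then Lemma 3.1(i) holds, a contradiction. ∎

In a killer, $y\prec_a z_0\prec_{b_1}y$. So the assumption holds whenever each outcome of $O_p$ is Pareto-comparable with $v(p)$; compare [3]. In particular, it holds for finitely many finite-valued payoff functions that are all lower semicontinuous [2] or all upper semicontinuous [13].

For real payoffs, an *$\varepsilon$-SPE* is a profile from which no agent can gain more than $\varepsilon$ at any node.

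**Corollary 3.5.** *Let $A$ be finite, and let $P\subseteq\mathbb R^A$ be bounded above in each coordinate. Every game with a Borel payoff function into $P$ has an $\varepsilon$-SPE for every $\varepsilon>0$ iff $P$ contains no killer.*

*Proof.* The centipede built from a killer has finitely many outcomes and no SPE, hence no $\varepsilon$-SPE for small $\varepsilon$.

Conversely, let $a$ compare $o\in P$ through $\lfloor o_a/\varepsilon\rfloor$. These strict weak orders have no infinite ascending chain. They have no killer either, because they are included in the original preferences. Theorem 1.5 gives an SPE for them, which is an $\varepsilon$-SPE. ∎

## 4. Arbitrary preferences

Theorem 1.3.1 allows any preferences without infinite ascending chains, so one may hope for the same in Theorem 1.3.2. This is false.

**Proposition 4.1.** *There are two strict partial orders on six outcomes for which every centipede has an SPE, but some Borel game has none.*

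*Proof.* Let $\prec_a$ be generated by $z_2\prec_a y_1\prec_a x_1$ and $z_1\prec_a y_2\prec_a x_2$. Let $\prec_b$ be generated by $x_i\prec_b z_i\prec_b y_j$ for $i,j\in\{1,2\}$.

Let the agents alternate. Agent $a$ may stop with $y_1$ or $y_2$, or go on in one of two ways. Agent $b$ may stop with $z_1$ or $z_2$, or go on. If nobody stops, the outcome is $x_1$ when $a$ uses the first way infinitely often, and $x_2$ otherwise.

In an SPE, consider the outcome induced from a turn of $a$ before any stop. It is not $z_i$, since $a$ would rather stop with $y_{3-i}$. It is not $x_i$, since $b$ would rather stop with $z_i$ at the next turn. So it is always some $y_j$, and therefore $b$ never stops. But then $a$ can obtain $x_j\succ_a y_j$, a contradiction.

Now take a centipede. By the symmetry between the indices, assume that its limit is $x_1$, $y_2$ or $z_2$. Extend the preferences to
$$z_2<_ay_1<_ax_1<_az_1<_ay_2<_ax_2,\qquad x_2<_bz_2<_bx_1<_bz_1<_by_1<_by_2.$$
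By Remark 3.3, a killer with top $x$ needs two outcomes that are both below $x$ for one agent and both above $x$ for the other. Inspection shows that there are none for $x\in\{x_1,y_2,z_2\}$. By Lemma 3.1 the centipede has an SPE for the extensions, hence for the original preferences. ∎

A larger class of test games does work. Call a game *finite-state* if $C$ is finite, each $d^{-1}(a)$ is regular, and each $v^{-1}(o)$ is $\omega$-regular. Such games are Borel.

We use two theorems of Rabin and one of Büchi (see [15]). Satisfiability of monadic second-order (MSO) sentences over finitely labelled $k$-ary trees is decidable. A satisfiable sentence has a regular model. MSO-definable sets of infinite words are $\omega$-regular.

**Theorem 4.2.** *Let $A$ and $O$ be finite, with arbitrary preferences. Every quasi-Borel game has an SPE iff every finite-state game has one. Whether this holds is decidable from the preferences.*

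*Proof.* As in [1], give each position a *state* $(\ell,a,U)$. Here $\ell$ is its label, $a$ is the agent of its last deviation, and $U$ is the set of the $\ell_m$ for the deviations $m$ from its last switch on. Both $a$ and $U$ are void before the first deviation. The states form a finite set $\Sigma$, and the next state is determined by the current state, the owner and the moves.

In a run with finitely many switches, $(a,U)$ is eventually constant. Challenger wins such a run iff either $u\prec_a v(p)$ for some $u\in U$, or there are finitely many deviations and the final label is not $v(p)$.

Let a quasi-Borel game have no SPE. By Lemma 2.3, Challenger has a winning strategy $\tau$.

*Step 1: Challenger needs to see only the node, the state and the proposal.* Define positions $t(\gamma,\sigma)$ with node $\gamma$ and state $\sigma$ by induction, starting with all positions of length 0. Consider the one-round extensions, consistent with $\tau$, of the positions $t(\gamma,\sigma')$. Let $t(\gamma c,\sigma)$ be a most senior one with node $\gamma c$ and state $\sigma$, if there is any. Let $\tau'$ answer at $(\gamma,\sigma)$ as $\tau$ does at $t(\gamma,\sigma)$, and arbitrarily where this is undefined.

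Take a run $R$ consistent with $\tau'$, with play $p$, states $\sigma_n$ and set of deviations $Q$. Extending $t_n:=t(p_{<n},\sigma_n)$ by the moves of $R$ gives a candidate for $t_{n+1}$. So all $t_n$ are defined, and Lemma 2.5 applies to $K_n:=I(t_n)$.

The prefixes of length $m$ of the $t_n$ are among the finitely many $t(p_{<m},\sigma)$. By König's lemma there is a run $R'$ each of whose prefixes is shared by infinitely many $t_n$. It is consistent with $\tau$, so Challenger wins it, which excludes case (a).

In cases (b) and (c), $R$ has finitely many switches, so it has an eventual pair $(a,U)$, shared by $t_n$ for large $n$. The run $R'$ has the deviations $\lim K_n$ and the same last switch as these $t_n$. Its eventual pair is thus $(a,U')$ with $U'\subseteq U$. If $R'$ has finitely many deviations, we are in case (b), so $R$ also has finitely many, and the final labels agree. Therefore Challenger wins $R$.

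*Step 2: $k:=2|\Sigma|+1$ choices suffice.* Fix a node. For each state $\sigma$ at which $\tau'$ rejects some proposal, let $c_\sigma$ be its answer to one such proposal, and let $c'_\sigma$ be its answer to the proposal $c_\sigma$. The winner depends only on the play, the labels and the deviations. So Challenger still wins if, in state $\sigma$, he answers $c_\sigma$ to every proposal other than $c_\sigma$.

At each node keep only the choices $c_\sigma$ and $c'_\sigma$ and one more, with duplicates to make exactly $k$. Challenger wins the Prover game of this restricted game, again seeing only the node, the state and the proposal.

*Step 3: a regular witness.* Label each node of the $k$-ary tree with an owner and a table of answers $\Sigma\times\{1,\dots,k\}\to\{1,\dots,k\}$. Let $\Phi$ state the following: for every branch $p$ there is $x\in O$ such that, if $v(p)=x$, Challenger wins all runs along $p$ that are consistent with the tables.

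A run along $p$ is a labelling of $p$ over a finite alphabet, so $\Phi$ is an MSO sentence, computable from the preferences. By Step 2, it is satisfiable if some quasi-Borel game has no SPE.

Conversely, if $\Phi$ is satisfiable, take a regular model and let $v(p)$ be the first suitable $x$ in a fixed enumeration of $O$. This defines a finite-state game whose Prover game is won by Challenger. It has no SPE by Lemma 2.3. Both claims follow. ∎

## 5. Conclusion

For agents who rank the outcomes, determinacy reduces the existence of subgame perfect equilibria to centipedes. Neither the branching of the tree nor the Borel complexity of the outcome function creates a new obstacle. With finitely many agents, killers and infinite ascending chains are the only obstacles.

Two questions remain open. With infinitely many agents and outcomes, Theorem 1.5 gives an exact criterion, but in terms of centipedes rather than finite patterns. For preferences that are not strict weak orders, Theorem 4.2 covers only the finite case, and it gives a decision procedure rather than a list of forbidden patterns.
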